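\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[Jacobian minors and effectiveness]
{Jacobian minors and a short proof of effectiveness for holomorphic subelliptic multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of S.-Y.~Kim and D.~Zaitsev that
Kohn's algorithm for holomorphic subelliptic multipliers terminates
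effectively in every dimension.
There are two steps.
If $k$ multipliers and $n-k$ pre-multipliers form a finite map, then
the Leibniz rule shows that the maximal minors of the Jacobian matrix of
the pre-multipliers are themselves multipliers of controlled order.
Cauchy's estimate then shows that a linear combination of these minors
can replace one pre-multiplier, at the cost of a factor at most $n-k$ in
the multiplicity.
No resolution of singularities, effective Nullstellensatz or triangular
resolution is needed.
For special domains of multiplicity at most $\nu$ in $\C^{n+1}$, the
proof gives the order of subellipticity
$\frac14(2n+4)^{-n^2n!\,\nu^n}$.
\end{abstract}

\maketitle

\section{Introduction}

Kohn \cite{K79} showed that subelliptic estimates for the
$\bar\partial$-Neumann problem can be derived by algebra.
One generates multipliers by forming Jacobian determinants and taking
roots, and an estimate follows once the constant $1$ is reached.
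Each operation lowers the Sobolev exponent.
The \emph{effectiveness problem} asks for a way of reaching $1$ in which
the total loss depends only on the dimension and the type.
Taking the full radical at each stage does not achieve this, even for
domains in $\C^3$ defined by sums of squares
\cite[Proposition~4.4]{CD10}.

For such domains, effective procedures were found by D'Angelo \cite{D95}
and Catlin--D'Angelo \cite{CD10} in the case of triangular systems.
Siu \cite{S10,S17} introduced algebraic geometric methods, worked out in
detail in $\C^3$; see also \cite{KZ18}.
Kim and Zaitsev \cite{KZ21} proved effectiveness in all dimensions with
an explicit exponent, and later treated $(0,q)$ forms \cite{KZ22}.
Siu \cite[\S5]{S23} gave a streamlined argument in all dimensions, as
part of his treatment of sums of squares depending on all the variables.

The purpose of this note is to give a simpler, complete proof of the main
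theorem of \cite{KZ21}.

\subsection{Main results}

Let $\cO$ be the ring of germs of holomorphic functions at $0\in\C^n$,
and let $\fm$ be its maximal ideal.
The \emph{multiplicity} of a set or tuple $S$ of germs is
$\mult S:=\dim_\C\cO/(S)$.
We fix a set $S\subset\fm$ and call its elements \emph{pre-multipliers}.

\begin{Def}\label{kohn}
\emph{Multipliers} and their \emph{orders} are generated from $S$ by the
two \emph{Kohn procedures}, where $0<\eps\le1/2$:
\begin{enumerate}
\item[(P1)] If each of $g_1,\dots,g_n$ is a pre-multiplier or a
multiplier of order $\ge\eps$, then
$\partial(g_1,\dots,g_n)/\partial(z_1,\dots,z_n)$ is a multiplier of
order $\ge\eps/2$.
\item[(P2)] If $g^r$ lies in an ideal generated by multipliers of order
$\ge\eps$, then $g$ is a multiplier of order $\ge\eps/r$.
The integer $r\ge1$ is the \emph{root order}.
\end{enumerate}
\end{Def}

The following is \cite[Theorem~1.4]{KZ21}, with explicit bounds
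added.\footnote{Results of \cite{KZ21} are numbered as in its arXiv
version of March 2020. The convention $S\subset\fm$ excludes only the
trivial case of multiplicity $0$, where $1\in(S)$.}

\begin{Thm}\label{main}
Let $S\subset\fm$ have multiplicity $\le\nu<\infty$, and put
$M=n!\,\nu^n$ and $N=\binom{n+\nu}{n}$.
There is an effectively computable sequence of germs
$\xi_1,\dots,\xi_m$ with $\xi_m=1$, in which each term belongs to $S$ or
comes from earlier terms by \textup{(P1)} or \textup{(P2)}.
All root orders are at most $n+2$, the length satisfies
\[
 m\le N+2^n(M+1)^n(N^n+3),
\]
and $\xi_m=1$ is a multiplier of order at least
\begin{equation}\label{eps}
 \eps(n,\nu):=\tfrac14\,(2n+4)^{-n^2\,n!\,\nu^n}.
\end{equation}
\end{Thm}

A \emph{special domain} in $\C^{n+1}$ is given locally by
\begin{equation}\label{special}
 \operatorname{Re}z_{n+1}+\sum_{j}|F_j(z_1,\dots,z_n)|^2<0,
\end{equation}
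with finitely many holomorphic functions $F_j$.
Its multiplicity at a boundary point $p$ is that of the set $S$ of germs
$F_j-F_j(p)$, with $p$ taken as the origin.
By Kohn's theory \cite[\S\S4, 7]{K79}, in the form recorded in
\cite[Definition~1.2]{KZ21} (see also \cite[(I.1), (II.1)]{S10}), a
multiplier of order $\ge\eps$ generated from this $S$ is a subelliptic
multiplier of order $\eps$ for $(0,1)$ forms at $p$.
Theorem~\ref{main} therefore gives:

\begin{Cor}\label{cor}
If the domain \eqref{special} has multiplicity $\le\nu$ at a boundary
point $p$, then a subelliptic estimate of order $\eps(n,\nu)$ holds
at~$p$.
\end{Cor}

This contains \cite[Theorem~1.5]{KZ21}, where the order is
$\frac14(2n+2)^{-2(n\nu)^{(3n)^{n+1}}}$.
Indeed, $2n+4\le(2n+2)^2$ and
$n^2n!\,\nu^n\le(n\nu)^{n+2}\le(n\nu)^{(3n)^{n+1}}$.
Since Theorem~\ref{main} refers only to (P1) and (P2), the bound
\eqref{eps} also applies to the more general domains of
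\cite[Corollary~1.7]{KZ21}, which include those given by infinite sums of
squares.

\subsection{Jacobian minors and the exchange of pre-multipliers}

Throughout the proof we keep a finite map germ
\[
 (f,\psi)=(f_1,\dots,f_k,\psi_1,\dots,\psi_d)\colon(\C^n,0)\to(\C^n,0),
 \qquad k+d=n,
\]
where the $f_j$ are multipliers and the $\psi_j$ are linear combinations
of pre-multipliers.
For $K=\{i_1<\dots<i_k\}\subset\{1,\dots,n\}$ put
\begin{equation}\label{minor}
 J_K:=\frac{\partial(z_{i_1},\dots,z_{i_k},\psi_1,\dots,\psi_d)}
 {\partial(z_1,\dots,z_n)}.
\end{equation}
Up to sign, these are the $d\times d$ minors of the Jacobian matrix
$\psi'$. We call them the \emph{minors of $\psi$}.
With $\mu=\mult(f,\psi)$, we prove two statements.
\begin{enumerate}
\item[(A)] After a linear change of the components of $\psi$, some linear
combination $J$ of the minors satisfies
$\mult(f,J,\psi_2,\dots,\psi_d)\le d\mu$ (Proposition~\ref{A}).
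\item[(B)] Every minor of $\psi$ is a multiplier, with a loss of order
controlled by $k$ and $\mu$ (Proposition~\ref{B}).
\end{enumerate}
Together they let us exchange $\psi_1$ for a multiplier.
After $n$ exchanges $\psi$ is empty, and its only minor is $1$.

\subsection{Relation to earlier work}

The induction on the number of multipliers in a finite map is the one
used in \cite{KZ21} and \cite{S23}.
The idea of repeatedly differentiating monic polynomials whose
coefficients are functions of pre-multipliers is due to Siu
\cite[(III.7)]{S10}; a related procedure for triangular systems is in
\cite{D95,CD10}.
One such polynomial for each coordinate is used in \cite[(5.3)]{S23}, and
products of their derivatives indexed by multi-indices appear in
\cite[Proposition~6.1]{KZ21}.
Lemma~\ref{exchange} below is a form of Siu's lemma \cite[(III.3)]{S10}.

The simplification comes from (A) and (B).
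In both \cite{KZ21} and \cite{S23}, the minor is first replaced by an
auxiliary function of $\psi$ alone, so that it behaves as a constant
under differentiation.
One has to construct this function by projecting a subvariety, bound its
multiplicity, and compare a power of it with the minor.
In \cite{KZ21} this uses triangular resolutions and an effective
Nullstellensatz proved with normalized blow-ups.
The proof of (B) shows that the replacement is unnecessary: the terms in
which the minor is differentiated are absorbed by multipliers already
constructed.

Statement (A) takes the place of
\cite[Proposition~4.1 and Corollary~4.2]{KZ21}, which are proved by
embedded desingularization, a volume comparison and a genericity argument
for jets.
Those results first cut $\{f=0\}$ by a generic linear subspace of the
source.
We cut it by the preimage under $\psi$ of a generic line, and there
Cauchy's estimate suffices.
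Preimages of lines also occur in \cite[(4.1)]{S23}, where the full
Jacobian determinant of a finite map is estimated by counting
ramification.

\section{Preliminaries}

\subsection{Three standard facts}

Let $(f,\psi)\colon(\C^n,0)\to(\C^k\times\C^d,0)$, with $k+d=n$, have
finite multiplicity $\mu$.
Then $V=\{f=0\}$ has pure dimension $d$.
We use the following textbook results.

\smallskip
\noindent(F1) \emph{Preparation theorem} \cite[\S4]{AGV85}.
If $b_1,\dots,b_\mu\in\cO$ represent a basis of $\cO/(f,\psi)$, then
every germ in $\cO$ can be written as $\sum_i c_i(f,\psi)\,b_i$ with
holomorphic germs $c_i$.

\smallskip
\noindent(F2) \emph{Branched coverings} \cite[\S\S3--4]{C89}.
Let $d\ge1$.
There are a bounded representative of $V$, a ball $W\subset\C^d$ centered
at $0$, and a holomorphic function $\Delta\not\equiv0$ on $W$, such that
$\psi\colon V\to W$ is proper and is an unbranched holomorphic covering
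over $W\setminus\{\Delta=0\}$.

\smallskip
\noindent(F3) \emph{Intersection with a curve}
\cite[Lemma~A.2.7, Example~1.2.3]{F98}.
Let $d=1$, and let $\gamma_1,\dots,\gamma_s\colon(\C,0)\to(\C^n,0)$ be
the normalizations of the branches of the curve $V$.
There are positive integers $m_i$ such that
\[
 \mult(f,h)=\sum_{i=1}^s m_i\ord(h\circ\gamma_i)
 \qquad\text{for all }h\in\cO.
\]

\subsection{Exchanging one component of a finite map}

\begin{Lem}\label{exchange}
Let $g=(g_1,\dots,g_{n-1})$ and $\phi$ vanish at $0$, with
$\mult(g,\phi)<\infty$.
Suppose that finitely many germs $h_j\in\cO$ satisfy
\[
 |\phi|^r\le C\max_j|h_j|\quad\text{on the curve }\{g=0\}\text{ near }0,
\]
for some $r,C>0$.
Then $h=\sum_jc_jh_j$ satisfies $\mult(g,h)\le r\mult(g,\phi)$ for all
constant vectors $c$ outside a finite union of hyperplanes.
\end{Lem}

\begin{proof}
On each branch $\gamma$ of the curve we have
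$\min_j\ord(h_j\circ\gamma)\le r\ord(\phi\circ\gamma)<\infty$.
For $c$ outside one hyperplane, $\ord(h\circ\gamma)$ equals this minimum.
Now sum over the branches using (F3).
\end{proof}

\begin{Cor}\label{start}
Let $S\subset\fm$ have multiplicity $\le\nu$.
Then $(S)$ is generated by a subset $F\subset S$ with at most
$N=\binom{n+\nu}{n}$ elements, and there are linear combinations
$\psi_1,\dots,\psi_n$ of elements of $F$ with
$\mult(\psi_1,\dots,\psi_n)\le\nu^n$.
\end{Cor}

\begin{proof}
Put $I=(S)$.
The chain $\cO\supset I+\fm\supset\dots\supset I+\fm^{\nu+1}$ has
$\nu+1$ inclusions, so one of them is an equality.
Nakayama's lemma gives $\fm^\nu\subset I$.
Choose $F\subset S$ whose image in $\cO/\fm^{\nu+1}$ is a basis of the
span of the image of $S$.
Then $F$ has at most $N$ elements and $I\subset(F)+\fm I$, so $I=(F)$.

In particular $|z_i|^\nu\le C\max_{h\in F}|h|$ near $0$ for every $i$.
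Start from the map $(z_1,\dots,z_n)$, which has multiplicity $1$, and
exchange its components one at a time by Lemma~\ref{exchange} with
$r=\nu$.
\end{proof}

\section{A multiplicity estimate for Jacobian minors}

Here is the precise form of (A). It does not involve multipliers.

\begin{Pro}\label{A}
Let $(f,\psi)\colon(\C^n,0)\to(\C^k\times\C^d,0)$, with $k+d=n$ and
$d\ge1$, have finite multiplicity $\mu$.
After a generic linear change of the components of $\psi$, a generic
linear combination $J$ of the minors of $\psi$ satisfies
\[
 \mult(f,J,\psi_2,\dots,\psi_d)\le d\mu .
\]
\end{Pro}

\begin{proof}
Take $V=\{f=0\}$, $W$ and $\Delta$ from (F2).
Let $\Delta_\ell$ be the lowest nonzero homogeneous part of $\Delta$, of
degree $\ell$, and let $e=(1,0,\dots,0)\in\C^d$.
After a generic linear change in $\C^d$ we have $\Delta_\ell(e)\ne0$.
This change preserves the ideal $(f,\psi)$ and multiplies all the minors
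by one nonzero constant.
Since $\Delta(tv)=t^\ell(\Delta_\ell(v)+O(t))$ uniformly for $v$ near
$e$, there is a $\delta>0$ such that the balls
\[
 B_t=\{w\in\C^d:|w-te|<\delta|t|\}
\]
lie in $W\setminus\{\Delta=0\}$ for all small $t\ne0$.

Let $x\ne0$ be a point near $0$ on the curve
$X=\{f=\psi_2=\dots=\psi_d=0\}$.
Then $\psi(x)=te$ with $t=\psi_1(x)\ne0$.
As $B_t$ is simply connected, there is a holomorphic map
$\sigma\colon B_t\to V\subset\C^n$ with $\psi\circ\sigma=\mathrm{id}$ and
$\sigma(te)=x$.
Since $V$ is bounded, Cauchy's estimate bounds the entries of the
$n\times d$ matrix $\sigma'(te)$ by $C_1/|t|$, with $C_1$ independent
of~$x$.
The Cauchy--Binet formula now gives
\[
 1=\bigl|\det\bigl(\psi'(x)\,\sigma'(te)\bigr)\bigr|
 \le C_2\,|t|^{-d}\max_K|J_K(x)|.
\]
Thus $|\psi_1|^d\le C_2\max_K|J_K|$ on $X$ near $0$.
Apply Lemma~\ref{exchange} with $g=(f,\psi_2,\dots,\psi_d)$,
$\phi=\psi_1$ and $r=d$.
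\end{proof}

\section{Kohn's procedures generate the minors}

From now on, $F\subset S$ is the set given by Corollary~\ref{start}.
In (P1) we may use linear combinations of elements of $F$ in place of
pre-multipliers, with the same resulting order.
Indeed, by multilinearity such a determinant is a linear combination of
at most $N^n$ determinants allowed in (P1), and (P2) with $r=1$ adds them
up without loss.
We call this a \emph{Jacobian step}. It consists of at most $N^n+1$
procedures.

Here is the precise form of (B).

\begin{Pro}\label{B}
Let $1\le k\le n$ and $d=n-k$.
Let $f_1,\dots,f_k\in\fm$ be multipliers of order $\ge\eps$, where
$0<\eps\le1/2$, and let $\psi_1,\dots,\psi_d$ be linear combinations of
elements of $F$.
Suppose that $\mu=\mult(f,\psi)<\infty$.
Then every minor $J_K$ of $\psi$ is a multiplier of order at least
\[
 \eps\,(2k+4)^{-k\mu}.
\]
It is obtained from $f$ and $F$ by at most $(\mu+1)^k(N^n+2)$ procedures,
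with root orders at most $k+2$.
\end{Pro}

\begin{proof}
We write the proof for $K=\{1,\dots,k\}$.
In general, replace $z_j$ by $z_{i_j}$ in the definition of $A_j$ and
$p_{j,s}$ below.
Put
\[
 [h_1,\dots,h_k]:=
 \frac{\partial(h_1,\dots,h_k,\psi_1,\dots,\psi_d)}
 {\partial(z_1,\dots,z_n)},
 \qquad J:=J_K=[z_1,\dots,z_k].
\]

\emph{Step 1: characteristic polynomials.}
Let $b=(b_1,\dots,b_\mu)^T$, with $b_1=1$, represent a basis of
$\cO/(f,\psi)$.
By (F1), for $1\le j\le k$ there is a $\mu\times\mu$ matrix $A_j(w)$ of
holomorphic germs at $0\in\C^d$ such that
\[
 z_j\,b\equiv A_j(\psi)\,b \mod (f).
\]
Multiplying by the adjugate of $z_j\mathrm{Id}-A_j(\psi)$ and using
$b_1=1$, we get $\det(z_j\mathrm{Id}-A_j(\psi))\in(f)$.
For $0\le s\le\mu$ define
\[
 p_{j,s}:=\frac1{\mu!}\,
 \frac{\partial^s}{\partial T^s}
 \det\bigl(T\,\mathrm{Id}-A_j(\psi)\bigr)\Big|_{T=z_j}.
\]
Then $p_{j,0}\in(f)$ and $p_{j,\mu}=1$.
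For $s\ge1$ the chain rule gives
\begin{equation}\label{chain}
 dp_{j,s-1}\equiv p_{j,s}\,dz_j \mod d\psi_1,\dots,d\psi_d .
\end{equation}

\emph{Step 2: the induction.}
For $a\in\{0,\dots,\mu\}^k$ put
\[
 g_a:=J\,p_{1,a_1}\cdots p_{k,a_k}.
\]
We show by induction on $|a|=a_1+\dots+a_k$ that $g_a$ is a multiplier of
order $\ge\eps(2k+4)^{-|a|}$.
This gives the order claimed, because $g_{(\mu,\dots,\mu)}=J$.

If some $a_j=0$, then $g_a\in(f)$, and (P2) applies with $r=1$.
Otherwise, let $e_j$ be the $j$-th unit multi-index and set
\[
 u_j:=J\prod_{i\ne j}p_{i,a_i},\qquad q_j:=p_{j,a_j-1},
\]
so that
\[
 g_{a-e_j}=u_jq_j,\qquad g_a=u_j\,p_{j,a_j}.
\]
By the induction hypothesis and one Jacobian step,
\[
 H:=[g_{a-e_1},\dots,g_{a-e_k}]=[u_1q_1,\dots,u_kq_k]
\]
is a multiplier of order $\ge\frac12\eps(2k+4)^{1-|a|}$.
By \eqref{chain} we have $[q_1,\dots,q_k]=g_a$.
The Leibniz rule therefore gives
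\[
 H\equiv u_1\cdots u_k\,g_a \mod (q_1,\dots,q_k).
\]
Multiply this congruence by $g_a$.
Since $g_aq_j=p_{j,a_j}\,g_{a-e_j}$, we find that
$u_1\cdots u_k\,g_a^2$ lies in the ideal
$(H,g_{a-e_1},\dots,g_{a-e_k})$.
Each $u_j$ divides $g_a$, so
\[
 g_a^{\,k+2}\in(H,g_{a-e_1},\dots,g_{a-e_k}).
\]
Now (P2) with $r=k+2$ completes the induction.

There are $(\mu+1)^k$ germs $g_a$, and each takes at most one Jacobian
step and one further use of (P2).
This gives the bound on the number of procedures.
\end{proof}

\section{Effective estimates}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k=0,\dots,n$ we construct multipliers $f=(f_1,\dots,f_k)$ in $\fm$
and linear combinations $\psi=(\psi_1,\dots,\psi_{n-k})$ of elements of
$F$ such that
\begin{equation}\label{stage}
 \mult(f,\psi)\le\frac{n!}{(n-k)!}\,\nu^n\le M .
\end{equation}
Corollary~\ref{start} does this for $k=0$.

Suppose that stage $k$ has been reached.
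Then all the minors of $\psi$ are multipliers: by one Jacobian step if
$k=0$, and by Proposition~\ref{B} if $k\ge1$.
If $k=n$, the only minor is $1$ and we have finished.
If $k<n$, let $f_{k+1}$ be the linear combination $J$ of minors given by
Proposition~\ref{A}. It is a multiplier by (P2) with $r=1$.
If $f_{k+1}$ is a unit, one more use of (P2) with $r=1$ gives $1$, and we
stop.
Otherwise, we discard $\psi_1$ after the linear change in
Proposition~\ref{A}, and \eqref{stage} holds for $k+1$.

\emph{The bounds.}
The multiplier $f_1$ has order $\ge1/4$.
Each stage $k=1,\dots,n$ divides the order by at most
$(2k+4)^{kM}\le(2n+4)^{nM}$, which gives \eqref{eps}.
All root orders are at most $n+2$.
The sequence consists of the at most $N$ elements of $F$, of at most
$(M+1)^n(N^n+2)$ terms for each of the at most $\sum_k\binom nk=2^n$
minors, and of at most $n+1\le2^n$ further uses of (P2).
This gives the bound on $m$.

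\emph{Computability.}
The set $F$ is chosen by linear algebra on $\nu$-jets.
Each generic choice in Corollary~\ref{start} and Proposition~\ref{A}
ranges over a nonempty Zariski open set, so it can be made with integer
coefficients.
The only property required of such a choice is an inequality
$\mult I\le L$, for an explicit ideal $I$ and integer $L\le M$.
By the Nakayama argument in Corollary~\ref{start}, this is equivalent to
$\dim\cO/(I+\fm^{L+1})\le L$, a rank condition on finitely many Taylor
coefficients.
Hence a search through integer coefficients finds each choice.
The expansion in (F1) is unique, because the components of $(f,\psi)$
form a regular sequence, so the Taylor coefficients of the matrices $A_j$
are found degree by degree by linear algebra.
All other germs in the sequence are given by the formulas above.
\end{proof}

\begin{Rem}
In \eqref{eps}, the factor $\nu^n$ may be replaced by any upper bound for
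the multiplicity of the initial map $\psi$. There are two useful cases.

If the domain \eqref{special} has D'Angelo type $\le2t$ at $p$, then
$\min_{h\in F}\ord(h\circ\gamma)\le t\ord\gamma$ for every nonconstant
curve germ $\gamma$.
This is all that the proof of Lemma~\ref{exchange} needs in order to take
$r=t$ in Corollary~\ref{start}.
So a subelliptic estimate holds with order
$\frac14(2n+4)^{-n^2n!\,t^n}$.

Alternatively, $n$ generic linear combinations of elements of $F$
generate an ideal whose colength is the Hilbert--Samuel multiplicity of
$(S)$ \cite[Theorems 14.13, 14.14, 17.11]{M86}.
The latter is at most $n!\,\nu$ by Lech's inequality \cite{L60}.
So the order $\frac14(2n+4)^{-(n\cdot n!)^2\nu}$ is also attained.
\end{Rem}

\section{An example}

Consider the family treated in \cite[\S8]{KZ21}, where $n=3$ and
$F_j=z_j^2+\cdots$ for $j=1,2,3$. Dots denote terms of higher order.
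To compute multiplicities, recall that if the initial forms of $n$ germs
have no common zero except $0$, then their multiplicity is the product of
the degrees of these forms.

The first multiplier is the Jacobian determinant
$f_1=8z_1z_2z_3+\cdots$, of order $\ge1/4$.
With $\psi=(F_2-F_1,\,F_3-F_1)$ we have $\mult(f_1,\psi)=12$.
Up to constant factors, the minors of $\psi$ are $z_iz_j+\cdots$ for
$i<j$.
By Proposition~\ref{B}, their combination
\[
 f_2=z_1z_2+z_1z_3+z_2z_3+\cdots
\]
is a multiplier of order $\ge\frac14\,6^{-12}$.

Now keep only $\chi=\psi_1+\psi_2=z_2^2+z_3^2-2z_1^2+\cdots$.
The initial forms of $f_1$ and $f_2$ vanish together only on the
coordinate axes, so $\mult(f_1,f_2,\chi)=12$.
Up to sign, the minors of $\chi$ are its three partial derivatives, and
Proposition~\ref{B} makes them multipliers of order
$\ge\frac14\,6^{-12}\,8^{-24}$.
Their Jacobian determinant is $-16+\cdots$, a unit.
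Thus $1$ is a multiplier of order $\ge\frac18\,6^{-12}\,8^{-24}$,
whatever the higher order terms of the $F_j$ may be.

\begin{thebibliography}{AGV85}

\bibitem[AGV85]{AGV85}
V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko,
\emph{Singularities of Differentiable Maps, Vol.~I},
Birkh\"auser, Boston, 1985.

\bibitem[CD10]{CD10}
D.~W. Catlin and J.~P. D'Angelo,
Subelliptic estimates,
in \emph{Complex Analysis}, Trends Math., Birkh\"auser, Basel, 2010,
75--94.

\bibitem[C89]{C89}
E.~M. Chirka,
\emph{Complex Analytic Sets},
Kluwer, Dordrecht, 1989.

\bibitem[D95]{D95}
J.~P. D'Angelo,
Finite type conditions and subelliptic estimates,
in \emph{Modern Methods in Complex Analysis}, Ann. of Math. Stud. 137,
Princeton Univ. Press, 1995, 63--78.

\bibitem[F98]{F98}
W.~Fulton,
\emph{Intersection Theory}, 2nd ed.,
Springer, Berlin, 1998.

\bibitem[KZ18]{KZ18}
S.-Y. Kim and D.~Zaitsev,
Jet vanishing orders and effectivity of Kohn's algorithm in
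dimension~3,
\emph{Asian J. Math.} 22 (2018); arXiv:1702.06908.

\bibitem[KZ21]{KZ21}
S.-Y. Kim and D.~Zaitsev,
Triangular resolutions and effectiveness for holomorphic subelliptic
multipliers,
\emph{Adv. Math.} 387 (2021); arXiv:2003.06482.

\bibitem[KZ22]{KZ22}
S.-Y. Kim and D.~Zaitsev,
$q$-effectiveness for holomorphic subelliptic multipliers,
arXiv:2112.14974.

\bibitem[K79]{K79}
J.~J. Kohn,
Subellipticity of the $\bar\partial$-Neumann problem on pseudo-convex
domains: sufficient conditions,
\emph{Acta Math.} 142 (1979), 79--122.

\bibitem[L60]{L60}
C.~Lech,
Note on multiplicities of ideals,
\emph{Ark. Mat.} 4 (1960), 63--86.

\bibitem[M86]{M86}
H.~Matsumura,
\emph{Commutative Ring Theory},
Cambridge Univ. Press, 1986.

\bibitem[S10]{S10}
Y.-T. Siu,
Effective termination of Kohn's algorithm for subelliptic multipliers,
\emph{Pure Appl. Math. Q.} 6 (2010), 1169--1241; arXiv:0706.4113.

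\bibitem[S17]{S17}
Y.-T. Siu,
New procedure to generate multipliers in complex Neumann problem and
effective Kohn algorithm,
\emph{Sci. China Math.} 60 (2017), 1101--1128; arXiv:1703.06257.

\bibitem[S23]{S23}
Y.-T. Siu,
Effective Kohn algorithm for special domain defined by functions
depending on all variables,
arXiv:2306.16494.

\end{thebibliography}

\end{document}
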